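\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mpc}{\textsf{MPC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\hD}{\hat{D}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{\textbf{Faster than Flooding: Connectivity in $\tilde O(\sqrt D)$ Rounds\\ of Massively Parallel Computation with Linear Space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In low-space \mpc\ with linear global space, the connected components of an $n$-vertex graph of diameter $D$ can be found in $O(\log D+\log\log n)$ rounds. This was shown by Behnezhad et al.~[FOCS'19], made deterministic by Coy and Czumaj~[STOC'22], and made computationally efficient by Fischer, Giliberti, and Grunau~[DISC'22]. The main question left by these works is what can be achieved with no dependence on $n$. Balliu et al.~[SODA'23] obtained $O(\log D)$ rounds for forests. For general graphs, the best such bound has remained the $O(D)$ of plain flooding.

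We give a randomized algorithm for general graphs that takes $O(\sqrt{D\log D})$ rounds with high probability, regardless of $n$. It uses linear global space and nearly linear total computation.

Earlier algorithms grow clusters through $\log\log n$ size levels, one at a time. We show that in a graph of small diameter a cluster can skip almost all levels, by following random pointers to distant vertices of high degree. The few vertices for which this fails can recognize themselves, and we handle them by brute force.
\end{abstract}

\section{Introduction}

When a graph is spread over many machines, two resources dominate the cost of processing it: the number of communication rounds and the total amount of memory. The Massively Parallel Computation (\mpc) model~\cite{KSV10,GSZ11,BKS17} isolates these two resources. This paper studies how few rounds suffice for connectivity when the total memory exceeds the input size by only a constant factor.

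\paragraph{\mpc\ Model}
A graph with $n$ vertices and $m$ edges is divided arbitrarily among machines. In a round, every machine computes on its own data and then exchanges messages with other machines. In the \emph{low-space} regime, a machine can store, send, and receive $O(n^\delta)$ words, where $0<\delta<1$ is a constant. The \emph{global space} is the combined memory of the machines, and we call it linear if it is $O(n+m)$. The \emph{total computation} is the sum of their running times.

\paragraph{Graph Connectivity}
Throughout, $D\ge 2$ is an upper bound on the diameter of every connected component of the input.

\begin{definition}[Connectivity Problem]
Given an undirected graph, label its vertices so that two vertices get the same label exactly when a path joins them.
\end{definition}

Andoni et al.~\cite{ASSWZ18} solved this problem in $O(\log D\cdot\log\log_{m/n}n)$ rounds with linear global space. Behnezhad et al.~\cite{BDELM19} improved the bound to $O(\log D+\log\log_{m/n}n)$. Coy and Czumaj~\cite{CC22} matched it deterministically, and Fischer, Giliberti, and Grunau~\cite{FGG22} did so with nearly linear total computation. Under the 1-vs-2-cycles conjecture, $\Omega(\log D)$ rounds are necessary~\cite{BDELM19,CC22}.

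\paragraph{The Dependence on $n$}
The lower bound does not explain the $\log\log n$ term, and the term disappears if the global space is $m+n^{1+\Omega(1)}$. Whether it can be removed with linear space is singled out as a major open question by Balliu et al.~\cite{BLMOU23}, who give an $O(\log D)$-round algorithm for forests. For general graphs, we know of only one bound that is independent of $n$: spreading the smallest identifier one hop at a time takes $O(D)$ rounds. In particular, on sparse graphs with $D\le\log\log n$, none of the bounds above improves on flooding.

\subsection{Our Contribution}

We show that flooding is not optimal, however large $n$ is compared with $D$.

\begin{theorem}[Connectivity Independent of $n$]\label{thm:main}
There is a randomized low-space \mpc\ algorithm that solves the connectivity problem in $O(\sqrt{D\log D})$ rounds with probability $1-e^{-\Omega(\sqrt n)}$, using $O(n+m)$ global space and $\tilde O(n+m)$ total computation. The algorithm does not need to know $D$. Its output is always correct, and it never takes more than $O(\log D+\log\log_{m/n}n)$ rounds.
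\end{theorem}

To our knowledge, this is the first linear-space algorithm for general graphs whose round complexity is $o(D)$ and independent of $n$. On sparse graphs it improves on both earlier bounds whenever $D\to\infty$ and $D\log D=o((\log\log n)^2)$. The gain is nearly quadratic for all $D\le\log\log n$. It also rules out a randomized lower bound of $\Omega(\min\{D,\log\log n\})$.

The theorem does not reach $O(\log D)$, and we leave that question open. The algorithm is randomized, unlike those of~\cite{CC22,FGG22,BLMOU23}. Its guarantee is in terms of the largest diameter of a component, whereas that of~\cite{BDELM19} holds for each component separately. We have not optimized the constants, which are large.

\subsection{Known Connectivity Algorithms in a Nutshell}

\paragraph{Flooding}
In $O(R)$ rounds, every vertex can learn the best vertex within distance $R$, for any fixed order on the vertices. This needs only one word per edge.

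\paragraph{Graph Exponentiation}
Joining every vertex to all vertices at distance two halves the diameter. This is affordable only where degrees are small compared with the space available per vertex.

\paragraph{Levels and Leader Contraction (Andoni et al.~\cite{ASSWZ18}, Behnezhad et al.~\cite{BDELM19})}
Vertices are grouped into clusters, and each cluster has a level that determines its space budget. A cluster with few neighbors can afford exponentiation. A cluster with many neighbors joins a leader, and since leaders are rare, they can move up a level. Budgets grow doubly exponentially with the level, so there are about $\log\log n$ levels. The additive term is the cost of climbing through all of them.

\subsection{Skipping Levels: Comparison with the State-of-the-Art}

We keep the levels of~\cite{BDELM19}, together with the dichotomy that drives their algorithm: in each step, a short path either gets a shortcut or has a vertex that rises in level. We still have about $\log\log n$ levels. What changes is that a typical vertex visits only $O(\sqrt{D\log D})$ of them.

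\paragraph{Jumps}
A vertex of high degree can be placed on a high level from the start, because its own edges pay for its budget. A large component of small diameter must contain such vertices. Suppose that all vertices at distance less than $r$ from $x$ have degree at most $d$. If every vertex points to a random neighbor, then the pointers follow any given length-$r$ path from $x$ with probability at least $d^{-r}$, and we can trace them in $O(\log D)$ rounds.

This probability is useless for $x$ alone. However, $O(\log D)$ levels above degree $d$, a typical cluster has $d^{\Theta(D)}$ members, and some of them will be lucky. A lucky member collects the highest level within distance $R$ of the end of its path, which we precompute by flooding, and the whole cluster adopts it. In effect, $O(\log D)$ level changes extend the distance that $x$ can see from $r$ to $r+R$. The total cost is $R+(D/R)\log D$, and we balance the two terms.

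\paragraph{Vertices That Are Left Behind}
Jumps do not work for everyone. A vertex may be the only member of its cluster that is close to a high level. Such vertices cannot be ignored, since they may lie on the only path between two parts of the graph.

We deal with them using two facts. First, the vertices that miss a jump are so rare, compared with the degrees around them, that we can afford to list their neighborhoods of constant radius. Second, a vertex that never misses a jump changes its level only few times. So a vertex need not know whether it has missed anything. It counts its level changes, and if there are too many, it lists its neighborhood. Every short path then either contains such a vertex or has a step in which none of its levels change. In both cases it gets a shortcut.

\subsection{Further Related Work}

Assadi, Sun, and Weinstein~\cite{ASW19} use random walks to find components of spectral gap $\lambda$ in $O(\log(1/\lambda)+\log\log n)$ rounds. Their walks are run until they mix, while ours serve to hit particular paths of tiny probability. The $O(\log D+\log\log_{m/n}n)$ bound was carried over to the arbitrary \textsf{CRCW PRAM} by Liu, Tarjan, and Zhong~\cite{LTZ20}. Guessing $D$, and first shrinking the vertex set by a factor $\mathrm{poly}(D)$, are steps we take from~\cite{BLMOU23}.

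Unconditional lower bounds for connectivity are known for restricted classes of algorithms~\cite{BKS17,IM19}. A superconstant lower bound against all algorithms with polynomially many machines would separate $\mathsf{NC}^1$ from $\mathsf{P}$~\cite{RVW18}.

\section{Preliminaries}

All graphs are simple: loops and parallel edges are discarded when they arise. We write $M=n+m$ for the size of the input. Logarithms are binary, and a base $m/n$ smaller than $2$ is read as $2$.

\subsection{Primitives in Low-Space \mpc}

\begin{lemma}[{\cite{GSZ11}; see \cite[Lemma 2.1]{FGG22}}]\label{lem:primitives}
Sorting, prefix sums, predecessor queries, and duplicate removal on $O(M)$ tuples take $O(1)$ rounds, $O(M)$ global space, and $\tilde O(M)$ total computation.
\end{lemma}

We use three standard consequences, each within the same bounds. We can group tuples by a key and return the sum or maximum of each group to its members. We can answer $O(M)$ lookups in a table of size $O(M)$. Given a list of walks of constant length, we can count all their extensions by one edge, and list these extensions if there are $O(M)$ of them.

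\subsection{Known Connectivity Results}

We use the following two deterministic results as black boxes. Both take $O(n+m)$ global space and $\tilde O(n+m)$ total computation on a graph with $n$ vertices and $m$ edges.

\begin{lemma}[{\cite{BDELM19,CC22} and \cite[Section 5]{FGG22}}]\label{lem:shrink}
Given a graph without isolated vertices, one can in $O(1)$ rounds contract edges so that the number of vertices drops by a constant factor.
\end{lemma}

\begin{theorem}[{\cite[Theorem 1.2]{FGG22}}]\label{thm:fgg}
The connectivity problem can be solved in $O(\log D+\log\log_{m/n}n)$ rounds.
\end{theorem}

\subsection{Concentration}

\begin{lemma}[McDiarmid~\cite{McD89}]\label{lem:mcd}
Let $Y$ be a function of at most $N$ independent random variables, and suppose that changing one variable changes $Y$ by at most $c$. Then $\Pr[Y\ge\E[Y]+t]\le\exp(-2t^2/(Nc^2))$ for all $t>0$.
\end{lemma}

\section{Leader Election with Small Sets}\label{sec:leaders}

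The hitting set algorithms of~\cite{CC22,FGG22} assume sets of size at least $\log^{10}n$. Our sets may have size depending only on $D$, so we need a variant. It uses two devices from~\cite[Section 4]{FGG22}: frequent elements are chosen outright, and sets that are not hit are repaired afterwards.

\begin{lemma}\label{lem:leaders}
Let $C\subseteq U$ with $|U|\le N$, and let every $a\in C$ have a set $S_a\subseteq U$ of size $k$. In $O(1)$ rounds and linear space, one can choose a \emph{leader} $h(a)\in S_a\cup\{a\}$ for every $a\in C$. With probability at least $1-\exp(-2N/k^5)$, there are at most $4N/\sqrt k$ distinct leaders.
\end{lemma}

\begin{proof}
Call an element \emph{frequent} if it lies in more than $k^2$ sets. There are at most $N/k$ frequent elements. Mark every other element independently with probability $1/\sqrt k$. If $S_a$ contains a frequent or marked element, let $h(a)$ be such an element. Otherwise call $a$ \emph{unhit} and let $h(a)=a$. All of this can be done with Lemma~\ref{lem:primitives}.

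Let $Y$ be the number of marked elements plus the number of unhit elements. Then $\E[Y]\le N/\sqrt k+Ne^{-\sqrt k}\le 2N/\sqrt k$. Marking one more element raises the first count by one and lowers the second by at most $k^2$, so it changes $Y$ by at most $k^2$. By Lemma~\ref{lem:mcd}, we have $Y\le 3N/\sqrt k$ except with probability $\exp(-2N/k^5)$. The number of leaders is at most $N/k+Y$.
\end{proof}

\section{Following Unknown Paths with Random Pointers}\label{sec:pointers}

This section contains the probabilistic statement behind the jumps. In our application, the targets and paths below appear only in the analysis. The algorithm does not know them.

\begin{definition}[Jump Instance]\label{def:jump}
Let $G$ be a graph with at most $M$ vertices, none of them isolated. A \emph{jump instance} with parameters $N$, $d\ge2$, and $\rho\ge1$ is a set $X$ of vertices, partitioned into at most $N$ clusters. Every $x\in X$ has an integer \emph{target} and a simple path $P_x$ that starts at $x$ and has between $1$ and $\rho$ edges. All vertices of $P_x$ except possibly the last have degree at most $d$.
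\end{definition}

Let every vertex of $G$ point to a uniformly random neighbor, independently. Call $x\in X$ \emph{lucky} if every vertex of $P_x$ except the last points to its successor on $P_x$. Call $x$ \emph{stranded} if its cluster has no lucky vertex whose target is at least that of $x$.

\begin{theorem}\label{thm:jump}
Let $q\ge d^\rho$. With probability at least $1-\exp(-2M/q^{22})$, the number of stranded vertices is at most $2q^5N+4M/q^5$.
\end{theorem}

\begin{proof}
Let $I_x$ be the set of vertices of $P_x$ other than the last. Whether $x$ is lucky depends only on the pointers of $I_x$, and it is lucky with probability at least $d^{-\rho}\ge 1/q$.

We first bound the overlap of these sets. If $v\in I_x$, then $x$ can be reached from $v$ by a path with fewer than $\rho$ edges on which all degrees are at most $d$. Hence every vertex lies in at most $\sum_{i<\rho}d^i\le q$ of the sets $I_x$. Since $|I_x|\le\rho\le q$, each $I_x$ meets at most $q^2$ of these sets, itself included.

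Sort each cluster by decreasing target, and cut it into consecutive blocks of $g=\lceil q^5\rceil\le2q^5$ vertices. Only the last block of a cluster may be smaller. Call a block \emph{failed} if it has $g$ vertices and none is lucky. A lucky vertex prevents all vertices in the next block from being stranded. So every stranded vertex lies in the first block of its cluster or in a block directly after a failed one. If $Y$ is the number of failed blocks, then at most $g(N+Y)$ vertices are stranded.

From a block of $g$ vertices we can greedily pick at least $g/q^2\ge q^3$ vertices with pairwise disjoint sets $I_x$. They are lucky independently, so the block fails with probability at most $(1-1/q)^{q^3}\le e^{-q^2}\le q^{-5}$. There are at most $M/q^5$ such blocks, which gives $\E[Y]\le M/q^{10}$.

Changing one pointer affects at most $q$ vertices of $X$, and so changes $Y$ by at most $q$. By Lemma~\ref{lem:mcd}, we have $Y\le 2M/q^{10}$ except with probability $\exp(-2M/q^{22})$. In that case $g(N+Y)\le 2q^5N+4M/q^5$.
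\end{proof}

\section{Halving Distances}\label{sec:phase}

Our algorithm runs in phases. Each phase adds a few edges and enlarges a small set $Z$ of vertices, whose connectivity we determine at the very end. We measure progress as follows.

\begin{definition}[Shallow Pair]
Let $G=(V,E)$ and $Z\subseteq V$. The pair $(G,Z)$ is \emph{$\rho$-shallow} if every vertex is within distance $\rho$ of $Z$, or within distance $\rho$ of all vertices of its component.
\end{definition}

Throughout this section, $\hD\ge16$ is a guess for the diameter that satisfies $\hD^{160}<M^{1/10}$.

\begin{theorem}\label{thm:phase}
Let $G=(V,E)$ have no isolated vertices, with $|V|\le M/\hD^{160}$ and $|E|\le2M$. Let $Z\subseteq V$, and let $\rho$ be an even integer with $8\le\rho\le2\hD$. There is an algorithm that uses $O(\sqrt{\rho\log\rho})$ rounds, $O(M)$ global space, and $\tilde O(M)$ computation per round. It either aborts or returns a set $Z'\supseteq Z$ and a set $F$ of at most $M/\hD$ new edges, each joining two vertices of the same component.

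If $(G,Z)$ is $\rho$-shallow, then with probability at least $1-Me^{-\sqrt M}$ the algorithm does not abort, $|Z'|\le|Z|+8M^{9/10}$, and $(G+F,Z')$ is $(\rho/2+3)$-shallow.
\end{theorem}

\subsection{Levels and Ranks}

For $\ell\ge0$, define
\[
\beta_0=\hD^{160},\qquad \beta_{\ell+1}=\beta_\ell^{33/32},\qquad k_\ell=\lfloor\beta_\ell^{1/8}\rfloor,\qquad N_\ell=8M/\beta_\ell .
\]
Let $L\ge1$ be the first index with $\beta_L\ge M^{1/10}$. Since $\beta_0\ge2^{640}$, we have $\beta_{\ell+1}^{1/4}\ge2\beta_\ell^{1/4}$. Hence $L\le\log M$ and $\sum_\ell\beta_\ell^{-1/4}\le2\hD^{-40}$. The remaining parameters are
\[
\Lambda=1+\lceil\log_{33/32}(10\rho)\rceil,\quad R=\lceil\sqrt{\rho\Lambda}\,\rceil,\quad A=(\Lambda+1)(\lfloor\rho/R\rfloor+1),\quad T=7A+1 .
\]
Note that $R\ge6$, and that $R$ and $T$ are both $O(\sqrt{\rho\log\rho})$. The choice of $\Lambda$ ensures
\begin{equation}\label{eq:gap}
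\beta_{\ell-\Lambda+1}^{\,\rho}\le\beta_\ell^{1/10}\qquad\text{for all }\ell\ge\Lambda .
\end{equation}
We also have $\Lambda+1\le3+23\log(20\hD)\le\hD^2$ and $\lfloor\rho/R\rfloor+1\le\hD$. Therefore
\begin{equation}\label{eq:T}
T\le8\hD^3\qquad\text{and}\qquad 16T\le\hD^5=\beta_0^{1/32}.
\end{equation}

Degrees and distances refer to $G$ unless stated otherwise. The edges of $F$ are not used during the phase that creates them.

The \emph{rank} $\rk(v)$ is $L$ if $v\in Z$. Otherwise it is the largest $\ell\le L$ with $\beta_\ell\le\deg(v)$, or $0$ if there is none. Thus, for $j<L$, a vertex of rank at most $j$ has degree less than $\beta_{j+1}$.

A \emph{node} is a pair $(u,\ell)$ of a vertex $u$, its \emph{center}, and a \emph{level} $\ell\in\{0,\dots,L\}$. The nodes $(u,\rk(u))$ are called \emph{native}. Let $\mu_r(x)$ be the largest rank within distance $r$ of $x$. Let $\mathrm{top}_r(x)$ be the native node of a vertex that attains this maximum, with ties broken by identifier.

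At all times, every vertex has a node as its \emph{label}, and the level of the vertex is the level of its label. The \emph{cluster} of a node is the set of vertices that have it as their label. A node is \emph{in use} if its cluster is nonempty. A cluster need not be connected, and it need not contain its center.

\subsection{\mpc\ Algorithm}

\paragraph{Preparation}
Compute $\mathrm{top}_R(x)$ and $\mathrm{top}_{2R}(x)$ for all $x$ by flooding. Give $x$ the label $\mathrm{top}_{2R}(x)$. Whenever a vertex takes a label, now or later, add to $F$ the edge between the vertex and the center of that label.

For every $t\in\{1,\dots,T\}$ and every vertex $v$, independently choose a uniformly random neighbor $p_t(v)$. The \emph{offer} $o_t(x)$ is a node of highest level among
\[
\mathrm{top}_R(x),\ \mathrm{top}_R(p_t(x)),\ \mathrm{top}_R(p_t^2(x)),\ \dots,\ \mathrm{top}_R(p_t^{\rho}(x)).
\]

\paragraph{Steps}
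For $t=1,\dots,T$, do the following. Items 1 to 3 use the labels from the start of the step.
\begin{enumerate}
\item Two distinct nodes are \emph{adjacent} if they have the same level and an edge of $G$ joins their clusters. A node in use of level $\ell<L$ is \emph{crowded} if it is adjacent to at least $k_\ell$ nodes, and \emph{sparse} otherwise.
\item List all walks of length at most $6$ in the graph of sparse nodes. For each walk, add to $F$ the edge between the centers of its two ends.
\item For each crowded node $a$ of level $\ell$, let $S_a$ consist of $k_\ell$ nodes adjacent to it. Apply Lemma~\ref{lem:leaders} to each level separately, obtaining leaders $h(a)$. A vertex $x$ with label $a$ of level $\ell$ then receives these proposals:
\begin{enumerate}[(a)]
\item the labels of its neighbors in $G$;
\item if $a$ is crowded, the \emph{promoted} node $(u,\ell+1)$, where $u$ is the center of $h(a)$;
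\item an offer $o_t(y)$ of highest level among all $y$ in the cluster of $a$.
\end{enumerate}
\item If some proposal to $x$ has a higher level than $x$, then $x$ takes a proposal of highest level as its new label. Otherwise it keeps its label.
\end{enumerate}

\paragraph{Cleanup}
Call a vertex \emph{restless} if its label changed in more than $A$ steps. List all walks of length at most $6$ in $G$ that start at a restless vertex. For each walk, add to $F$ the edge between its two ends. Let $Z'$ be the set of centers of all native or promoted nodes of level $L$.

\paragraph{Implementation}
We keep a counter of all labels taken and all walks listed. The algorithm aborts if the counter is about to exceed $M/\hD$, which can be tested before the walks are written down. In particular $|F|\le M/\hD$.

Flooding takes $O(R)$ rounds. The offers for all $t$ are computed together by pointer jumping, in $O(\log\rho)$ rounds and $O(|E|+T|V|)=O(M)$ space. Each step, and the cleanup, takes $O(1)$ applications of Lemma~\ref{lem:primitives}, with all levels handled in parallel.

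By induction over the steps, the center of every label of $x$ and of every proposal to $x$ lies in the component of $x$. So each edge of $F$ stays inside a component. Also $Z\subseteq Z'$, because vertices of $Z$ have rank $L$. This proves the first part of Theorem~\ref{thm:phase}.

For the rest of the section, assume that $(G,Z)$ is $\rho$-shallow. We analyze the algorithm without the abort rule, and show at the end that the rule is unlikely to apply.

\subsection{Every Short Path Gets a Shortcut}

\begin{lemma}\label{lem:shallow}
For every outcome of the random choices, $(G+F,Z')$ is $(\rho/2+3)$-shallow.
\end{lemma}

\begin{proof}
Let $x_0,\dots,x_6$ be a path in $G$. We claim that in $G+F$, the vertex $x_0$ is within distance $3$ of $x_6$ or within distance $1$ of $Z'$.

If some $x_i$ is restless, the cleanup puts it within distance $1$ of both $x_0$ and $x_6$, and the claim holds. Otherwise the seven vertices change labels at most $7A<T$ times in total. So there is a step in which none of them changes. By proposal (a), they all have the same level in that step.

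If this level is $L$, then the center of the label of $x_0$ lies in $Z'$ and is within distance $1$ of $x_0$. If it is less than $L$, then all seven labels are sparse, by proposal (b). Consecutive labels are equal or adjacent. Hence the centers $u$ and $u'$ of the labels of $x_0$ and $x_6$ are equal or joined in item 2. The sequence $x_0,u,u',x_6$ proves the claim.

Now take a path of length at most $\rho$ from $x$ to $y$. Cut it into pieces of length $6$ and a remainder of length at most $5$. If every piece has a shortcut of length at most $3$, then $x$ is within distance $\rho/2+3$ of $y$ in $G+F$. Otherwise the first piece without such a shortcut puts $x$ within distance $\rho/2+3$ of $Z'$. To finish, apply this with $y\in Z$ if $x$ is within distance $\rho$ of $Z$, and with every $y$ in the component of $x$ if it is not.
\end{proof}

\subsection{Restless Vertices Have Missed a Jump}

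For $\ell<L$, the \emph{reach} of $x$ at level $\ell$ is the distance from $x$ to the nearest vertex of rank greater than $\ell-\Lambda$. It is $\infty$ if the component of $x$ has no such vertex. The reach is nondecreasing in $\ell$. A finite reach is at most $\rho$, because $(G,Z)$ is $\rho$-shallow and vertices of $Z$ have rank $L$.

Suppose that $x$ starts a step at level $\ell<L$ with finite reach $r$. Its \emph{target} in this step is $\mu_{r+R}(x)$. We say that $x$ \emph{misses at level $\ell$} if its level at the end of the step is less than its target.

\begin{lemma}\label{lem:infinite}
If $x$ has infinite reach at a level $\ell<L$, then the level of $x$ never exceeds $\ell$.
\end{lemma}

\begin{proof}
All ranks in the component $K$ of $x$ are at most $\ell-\Lambda$. In particular $\ell\ge\Lambda$ and $K\cap Z=\emptyset$. So all of $K$ is within distance $\rho$ of $x$, and all degrees in $K$ are less than $d=\beta_{\ell-\Lambda+1}$. By~\eqref{eq:gap},
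\[
|K|\le 2d^\rho\le2\beta_\ell^{1/10}\le k_\ell .
\]
A node of level $\ell$ with center in $K$ is adjacent to fewer than $|K|$ nodes, so it is never crowded.

No native node with center in $K$ has level above $\ell$. The first label above level $\ell$ to appear in $K$ would therefore be promoted from a crowded node of level $\ell$. Hence no such label appears.
\end{proof}

\begin{lemma}\label{lem:restless}
Every restless vertex misses in some step.
\end{lemma}

\begin{proof}
Suppose that $x$ never misses, and let $\ell_0<\ell_1<\dots<\ell_s$ be the levels it takes. For $i<s$ we have $\ell_i<L$. By Lemma~\ref{lem:infinite}, the reach $r_i$ of $x$ at level $\ell_i$ is finite, and so $r_i\le\rho$.

Consider the step in which $x$ leaves level $\ell_i$. Since $x$ does not miss, $\ell_{i+1}\ge\mu_{r_i+R}(x)$. If $i+\Lambda+1<s$, it follows that
\[
\ell_{i+\Lambda+1}-\Lambda\ \ge\ \ell_{i+1}\ \ge\ \mu_{r_i+R}(x),
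\]
which means that $r_{i+\Lambda+1}>r_i+R$. If $s>A$, then iterating from $r_0\ge0$ gives $r_A\ge(\lfloor\rho/R\rfloor+1)R>\rho$, a contradiction. So $s\le A$ and $x$ is not restless.
\end{proof}

\begin{lemma}\label{lem:ball}
If $x$ misses at level $\ell$, then its reach at level $\ell$ exceeds $R$, we have $\ell\ge\Lambda$, and at most $\beta_\ell^{1/10}$ walks of length at most $6$ start at $x$.
\end{lemma}

\begin{proof}
The level of $x$ is at least $\mu_{2R}(x)$ from the start. If its reach were at most $R$, it would already meet its target. So the reach exceeds $R\ge6$, and all vertices within distance $6$ of $x$ have rank at most $\ell-\Lambda$. Hence $\ell\ge\Lambda$, and these vertices have degree less than $d=\beta_{\ell-\Lambda+1}$. By~\eqref{eq:gap}, the number of walks is at most $d^7\le d^\rho\le\beta_\ell^{1/10}$.
\end{proof}

\subsection{Global Space}

Call a step \emph{good} if, for every $\ell<L$,
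\begin{enumerate}[(i)]
\item at most $4N_\ell/\sqrt{k_\ell}$ leaders are chosen at level $\ell$, and
\item at most $20M\beta_\ell^{-1/2}$ vertices miss at level $\ell$.
\end{enumerate}

\begin{lemma}\label{lem:count}
As long as all steps have been good, there are at most $N_\ell$ native or promoted nodes of level $\ell$ for each $\ell<L$, and at most $|Z|+N_L$ of level $L$.
\end{lemma}

\begin{proof}
There are at most $|V|\le M/\beta_0$ nodes of level $0$. Now let $0\le\ell<L$ and consider level $\ell+1$. The degrees sum to at most $4M$, so at most $4M/\beta_{\ell+1}=N_{\ell+1}/2$ vertices outside $Z$ have rank $\ell+1$. By (i), the bound $\sqrt{k_\ell}\ge\beta_\ell^{1/16}/2$, and~\eqref{eq:T}, the number of promoted nodes of level $\ell+1$ is at most
\[
8TN_\ell\,\beta_\ell^{-1/16}=8T\beta_\ell^{-1/32}N_{\ell+1}\le N_{\ell+1}/2 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:good}
With probability at least $1-Me^{-\sqrt M}$, all steps are good.
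\end{lemma}

\begin{proof}
Fix the pointers $p_1,\dots,p_{t-1}$ and the coins of the first $t-1$ steps, and suppose that these steps were good. This determines all labels at the start of step $t$. The pointers $p_t$ and the coins of step $t$ are independent of what we have fixed. Let $\ell<L$, so that $\beta_\ell<M^{1/10}$. By Lemma~\ref{lem:count}, at most $N_\ell$ nodes of level $\ell$ are in use.

By Lemma~\ref{lem:leaders}, condition (i) fails with probability at most $\exp(-2N_\ell/k_\ell^5)\le e^{-\sqrt M}$.

For (ii), let $X$ be the set of vertices at level $\ell$ whose reach is finite and exceeds $R$. By Lemma~\ref{lem:ball}, only these vertices can miss at level $\ell$, and we may assume $\ell\ge\Lambda$. We make $X$ into a jump instance, using the current clusters and targets.

Let $x\in X$ have reach $r$, so $1\le r\le\rho$. Choose a vertex $z$ of rank $\mu_{r+R}(x)$ within distance $r+R$ of $x$. This rank exceeds $\ell-\Lambda$, so $z$ is at distance at least $r$ from $x$. Let $P_x$ consist of the first $r$ edges of a shortest path from $x$ to $z$. All vertices of $P_x$ but the last are at distance less than $r$ from $x$. They therefore have rank at most $\ell-\Lambda$ and degree less than $d=\beta_{\ell-\Lambda+1}$, as Definition~\ref{def:jump} requires.

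If $x$ is lucky with respect to $p_t$, then $p_t^r(x)$ is within distance $R$ of $z$. So the level of the offer $o_t(x)$ is at least the target of $x$. By proposal (c), every vertex in the cluster of $x$ ends the step at that level or higher. Consequently, only stranded vertices can miss.

By~\eqref{eq:gap}, Theorem~\ref{thm:jump} applies with $q=\beta_\ell^{1/10}$ and $N=N_\ell=8M/q^{10}$. It bounds the number of stranded vertices by
\[
16M/q^5+4M/q^5=20M\beta_\ell^{-1/2},
\]
except with probability $\exp(-2M/\beta_\ell^{2.2})\le e^{-\sqrt M}$.

A union bound over all steps and levels, with $2TL\le M$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
Only the second part remains. Suppose that all steps are good, which has the required probability by Lemma~\ref{lem:good}. Lemma~\ref{lem:count} gives $|Z'|\le|Z|+N_L\le|Z|+8M^{9/10}$, and Lemma~\ref{lem:shallow} gives the claimed shallowness. We now bound the counter.

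At most $(T+1)|V|\le2TM\hD^{-40}$ labels are taken.

A sparse node of level $\ell$ has at most $k_\ell-1$ neighbors. So at most $k_\ell^6\le\beta_\ell^{3/4}$ of the walks in item 2 start at it. This makes at most $8M\beta_\ell^{-1/4}$ walks per step at level $\ell$.

By Lemma~\ref{lem:restless}, we can charge each restless vertex to a step and level at which it misses. By (ii) and Lemma~\ref{lem:ball}, the vertices charged to one step at level $\ell$ account for at most $20M\beta_\ell^{-1/2}\cdot\beta_\ell^{1/10}\le20M\beta_\ell^{-1/4}$ walks in the cleanup.

Using~\eqref{eq:T}, the final value of the counter is at most
\[
2TM\hD^{-40}+28TM\sum_\ell\beta_\ell^{-1/4}\ \le\ 58TM\hD^{-40}\ \le\ 464M\hD^{-37}\ \le\ M/\hD .
\]
Hence the algorithm does not abort.
\end{proof}

\section{Connectivity Algorithm}

We first combine the phases for a fixed guess of the diameter.

\begin{lemma}\label{lem:guess}
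Let $\hD\ge16$ be a power of two with $\hD^{160}<M^{1/10}$. There is an algorithm that uses $O(\sqrt{\smash[b]{\hD\log\hD}})$ rounds, $O(M)$ global space, and $\tilde O(M)$ computation per round, and that either solves the connectivity problem or reports failure. If $\hD\ge D$, it reports failure with probability $e^{-\Omega(\sqrt M)}$.
\end{lemma}

\begin{proof}
The algorithm has four parts. Every input vertex keeps track of the vertex that currently represents it.

\paragraph{Reducing the Number of Vertices}
Apply Lemma~\ref{lem:shrink} $O(\log\hD)$ times. Isolated vertices represent finished components and are set aside whenever they appear. This leaves a graph $G_0$ with at most $M/\hD^{160}$ vertices, none isolated, and at most $M$ edges. Contraction does not increase distances. So if $\hD\ge D$, then $(G_0,\emptyset)$ is $\hD$-shallow.

\paragraph{Running the Phases}
Let $J=\log\hD$, $Z_0=\emptyset$, and $\rho_i=\hD/2^i+6$. Then $\rho_{i+1}=\rho_i/2+3$ and $\rho_J=7$. For $i=0,\dots,J-1$, apply Theorem~\ref{thm:phase} to $(G_i,Z_i)$ with parameter $\rho_i$, and set $G_{i+1}=G_i+F$ and $Z_{i+1}=Z'$. The theorem applies because $\rho_i$ is even, $8\le\rho_i\le2\hD$, and the number of edges never exceeds $M+JM/\hD\le2M$. Report failure if a phase aborts. The number of rounds is
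\[
\sum_{i<J}O\bigl(\sqrt{\rho_i\log\rho_i}\bigr)=O\Bigl(\sqrt{\hD\log\hD}\Bigr).
\]
If $\hD\ge D$, then with probability at least $1-JMe^{-\sqrt M}$ no phase aborts, $(G_J,Z_J)$ is $7$-shallow, and $|Z_J|\le8JM^{9/10}$. Call such a run \emph{successful}.

\paragraph{Finishing on a Small Graph}
By flooding in $G_J$, let every vertex $x$ choose a vertex $\pi(x)$ within distance $7$. It prefers vertices of $Z_J$, and breaks ties by smallest identifier. Let $H$ be the graph on the image of $\pi$ with an edge $\{\pi(x),\pi(y)\}$ for every edge $\{x,y\}$ of $G_J$. Since $\pi$ maps each vertex into its own component, $x$ and $y$ are connected in $G_J$ exactly when $\pi(x)$ and $\pi(y)$ are connected in $H$. The components of $H$ have diameter at most $D$.

Consider a successful run. If a component of $G_J$ meets $Z_J$, then all its vertices are within distance $7$ of $Z_J$, and $\pi$ maps it into $Z_J$. Any other component has diameter at most $7$ and is mapped to a single vertex. So all non-isolated vertices of $H$ lie in $Z_J$.

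Set the isolated vertices of $H$ aside. Add a disjoint clique on $\lceil\sqrt M\rceil+1$ new vertices, whose only purpose is to raise the density. In a successful run, the resulting graph has $\Theta(M)$ edges and $O(M^{9/10}\log M)$ vertices, so Theorem~\ref{thm:fgg} solves it in $O(\log\hD)$ rounds. We run that algorithm for this many rounds and report failure if it has not finished.

\paragraph{Checking the Result}
Pass the component labels back to the input vertices. In every run, two vertices with the same label are connected. The labeling is therefore correct if the two ends of every input edge have the same label. We test this in $O(1)$ rounds, and report failure if the test fails.
\end{proof}

The main result follows by trying increasing guesses.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run two processes side by side, and stop as soon as one of them solves the problem. The first is the algorithm of Theorem~\ref{thm:fgg}. The second applies Lemma~\ref{lem:guess} with $\hD=16,32,64,\dots$ for as long as $\hD^{160}<M^{1/10}$, reusing its space for each guess.

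The output is always correct, and the global space is $O(M)$. Because of the first process, there are never more than $O(\log D+\log\log_{m/n}n)=O(\log n)$ rounds. Hence the total computation is $\tilde O(M)$.

Let $D^*$ be the smallest power of two that is at least $\max\{16,D\}$. If $(D^*)^{160}\ge M^{1/10}$, then $\log n=O(\log D)$, and the first process finishes in $O(\log D)$ rounds. Otherwise, with probability $1-e^{-\Omega(\sqrt M)}$, the second process solves the problem no later than at the guess $D^*$. The round bounds for successive guesses grow geometrically, so their sum up to $D^*$ is $O(\sqrt{D\log D})$.
\end{proof}

\end{document}
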